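\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lw}{\mathrm{Lw}^{\cong}}
\newcommand{\Sp}{\mathrm{Sp}^{\cong}}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Rt}{Rt}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
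\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Factorizations in Pro-Categories Are Functorial\\ Exactly over Tame Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the large categories $\cA$ such that every $\cA$-indexed family of maps, in the pro-category of any complete and cocomplete category with a weak factorization system, can be factored functorially. The condition, which we call tameness, is elementary, self-dual and strictly stronger than concretizability. The result corrects and extends a theorem of Barnea and Schlank. For complete and cocomplete categories $\cC$ with distributive lattices of regular subobjects, we show that the conclusion of their theorem holds for all functorial factorizations in $\cC$ if and only if $\cC$ is concretizable.
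\end{abstract}

\tableofcontents

\section{Introduction}

Grothendieck's pro-categories \cite{SGA} are the setting of \'etale homotopy theory \cite{AM} and of strong shape theory \cite{EH}. Isaksen \cite[Remark 4.10]{Isa} raised the problem of making the factorizations in their strict model structures functorial, and Barnea and Schlank \cite{BS,BS2} proposed a general solution. Here we determine exactly over which categories of parameters such factorizations can always be made functorial. We first recall the notation of \cite{BS}.

Let $\cC$ be a category with finite limits, and let $N,M$ be classes of morphisms of $\cC$. We write $\Mor(\cC)=M\circ N$ if every morphism is a map in $N$ followed by a map in $M$. We write $\Mor(\cC)=^{func}M\circ N$ if such factorizations are given by a section of the composition functor $\cC^{\Delta^2}\to\cC^{\Delta^1}$. The notation $N\perp M$ means that the maps in $N$ have the left lifting property against those in $M$, and $R(-)$ denotes closure under retracts.

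A poset indexing a pro-object has an arrow $i\to j$ when $i\geq j$. It is \emph{cofinite} if each element has finitely many predecessors. A natural transformation $X\to Y$ over a cofinite poset is a \emph{special $M$-map} if all the maps
$$X_i\to Y_i\times_{\lim_{j<i}Y_j}\lim_{j<i}X_j$$
are in $M$. The classes $\Sp(M)$ and $\Lw(N)$ consist of the morphisms of $\Pro(\cC)$ isomorphic to special $M$-maps and to levelwise $N$-maps, respectively. The main theorem of Barnea and Schlank \cite[Theorem 1.2]{BS} asserts that
\begin{equation}\label{e:BS}
\Mor(\cC)=^{func}M\circ N\ \Longrightarrow\ \Mor(\Pro(\cC))=^{func}\Sp(M)\circ\Lw(N).
\tag{$*$}
\end{equation}

We consider an arbitrary functor $G:\cA\to\Pro(\cC)^{\Delta^1}$, where $\cA$ may be large. A \emph{factorization of $G$} is a lift of $G$ to $\Pro(\cC)^{\Delta^2}$. Thus \eqref{e:BS} concerns the case in which $G$ is the identity.

\begin{define}\label{d:tame}
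Let $S$ be a set of objects of $\cA$. The factorizations $Y\to W\to Z$ of a given morphism, with $W\in S$, form a category whose morphisms are the maps $W\to W'$ under $Y$ and over $Z$. Two factorizations are \emph{$S$-connected} if they lie in the same component of this category.

We call $\cA$ \emph{tame} if every two objects $A,B$ belong to a small set $S$ with the following property: any two factorizations of the same morphism, one through $A$ and one through $B$, are $S$-connected.
\end{define}

A category is \emph{approximately cocomplete} if every small diagram has a small set of cocones through which all its cocones factor. All small categories and all cocomplete categories have this property. Our main result is the following.

\begin{thm}\label{t:main}
For a category $\cA$ the following are equivalent.
\begin{enumerate}
\item $\cA$ is tame.
\item Whenever $\cC$ is approximately cocomplete with finite limits and $\Mor(\cC)=^{func}M\circ N$, every functor $\cA\to\Pro(\cC)^{\Delta^1}$ has a factorization into maps in $\Lw(N)$ followed by maps in $\Sp(M)$.
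\item Whenever $\cC$ is approximately cocomplete with finite limits, $\Mor(\cC)=M\circ N$ and $N\perp M$, every functor $\cA\to\Pro(\cC)^{\Delta^1}$ has a factorization into maps in $\Lw(N)$ followed by maps in $R(\Sp(M))$.
\item Whenever $\cC$ is a complete and cocomplete proper model category with functorial factorizations, every functor $\cA\to\Pro(\cC)^{\Delta^1}$ has a factorization into strict cofibrations followed by strict acyclic fibrations.
\end{enumerate}
\end{thm}

In (2) no lifting property is assumed, and in (3) the factorizations in $\cC$ need not be functorial. One cannot give up both assumptions, and one cannot omit approximate cocompleteness (Section \ref{ss:examples}).

A category is \emph{concretizable} if it has a faithful functor to $\Set$. Tame categories are concretizable. The converse holds for categories with pullbacks or with pushouts, but fails already for a poset. Theorem \ref{t:main} does not require $\cC$ to be concretizable. That condition enters only when we take $\cA$ to be the whole arrow category of $\Pro(\cC)$.

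To state the result in that case, let $\Pre(\cC)$ be the category of diagrams in $\cC$ indexed by small cofinite directed posets. Its morphisms $(X_i)_{i\in I}\to(Y_j)_{j\in J}$ are the \emph{pre-morphisms} of \cite{BS}: pairs consisting of a strictly increasing map $\alpha:J\to I$ and a natural transformation $X\circ\alpha\to Y$.

\begin{thm}\label{t:concrete}
Let $\cC$ have finite limits and small colimits. Consider the conditions:
\begin{enumerate}
\item[(a)] $\cC$ is concretizable.
\item[(b)] The functor $\Pre(\cC)\to\Pro(\cC)$ has a section up to natural isomorphism.
\item[(c)] The implication \eqref{e:BS} holds for all $N,M$.
\item[(d)] For every weak factorization system $(N,M)$ in $\cC$, the weak factorization system $(\Lw(N),R(\Sp(M)))$ is functorial.
\end{enumerate}
Then (a) and (b) are equivalent, and they imply (c) and (d). If the regular subobjects of each object form a distributive lattice, for instance if finite colimits are stable under pullback, then all four conditions are equivalent.
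\end{thm}

In particular, \eqref{e:BS} is false in the generality claimed in \cite{BS,BS2}. Example \ref{x:ord} is a counterexample, and Remark \ref{r:gap} locates the error in the proof. We use nothing from those papers that depends on the faulty step. We do not know whether distributivity can be removed from Theorem \ref{t:concrete}.

The main tool is the \emph{hull} of a morphism $Y\to X$ in a tame category. This is a diagram under $Y$, built like a Skolem hull, whose size is bounded in terms of $X$ alone. Its starting point is Isbell's comparison of spans \cite{Isb}, which underlies Freyd's characterization of concretizable categories \cite{Fre}. Hulls allow us to cover small presheaves functorially by coproducts of representables. We then obtain (2) from the Reedy construction of \cite{EH,Isa}, as extended to pre-morphisms in \cite{BS}. We obtain (3) from Chorny's generalized small object argument \cite{Cho}, whose non-functorial form he applied to pro-categories.

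Let $\cC$ be a model category, with cofibrations $N$ and acyclic fibrations $M$. The strict model structure on $\Pro(\cC)$ exists when $\cC$ is proper \cite{Isa}. Its cofibrations are $\Lw(N)$ and its acyclic fibrations are $R(\Sp(M))$, and the other two classes are described in the same way. Suppose that it exists and that $\cC$ is cocomplete. By Theorem \ref{t:main}, every functor to $\Pro(\cC)$ from a tame category, such as topological spaces, has functorial fibrant and cofibrant replacements. If $\cC$ is also concretizable, Isaksen's problem has a positive answer for $\cC$.

\section{Preliminaries on pro-categories and presheaves}

We work in ZFC with a fixed uncountable Grothendieck universe. A set is \emph{small} if its cardinality is less than that of the universe. We write $\Set$ for the category of small sets and $\Ord$ for the set of small ordinals. Categories have small hom-sets and, up to equivalence, at most $|\Ord|$ objects. The target of a morphism $u$ is denoted $t(u)$.

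We use the following known facts.

\begin{prop}\label{p:known}
Let $\cC$ have finite limits.
\begin{enumerate}
\item \cite{SGA,AM} The category $\Pro(\cC)$ has small limits, and $\cC\to\Pro(\cC)$ preserves finite limits. For $c\in\cC$, the functor $\Hom(-,c)$ takes cofiltered limits to colimits. Every pro-object can be cofinally reindexed by a cofinite directed poset.
\item \cite{Mey} The functor $\Pro(\cC^{\Delta^1})\to\Pro(\cC)^{\Delta^1}$ is an equivalence.
\item \cite[Section 3.2]{BS} If $\Mor(\cC)=M\circ N$, then every natural transformation over a cofinite poset is a levelwise $N$-map followed by a special $M$-map.
\item \cite[Proposition 1.1]{BS}, \cite{Isa} If moreover $N\perp M$, then $(\Lw(N),R(\Sp(M)))$ is a weak factorization system in $\Pro(\cC)$. Its left class consists of the maps with the left lifting property against $M$.
\end{enumerate}
\end{prop}

A presheaf on $\cB$ is \emph{small} if it is a small colimit of representables $y(b)$. The small presheaves form a cocomplete category $\cP\cB$, which contains $\Ind(\cB)=\Pro(\cB^{op})^{op}$ as a full subcategory. We call $\cB$ \emph{approximately complete} if $\cB^{op}$ is approximately cocomplete.

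\begin{thm}[{Freyd; see Day and Lack \cite[Theorem 5.1]{DL}}]\label{t:DL}
The category $\cP\cB$ is complete if and only if $\cB$ is approximately complete. Its limits are computed pointwise.
\end{thm}

For morphisms $u,v$ with a common source, put
$$\Eq(u,v)=\{(g,h)\mid gu=hv\}.$$

\begin{thm}[Freyd \cite{Fre}]\label{t:Freyd}
A category is concretizable if and only if, for all objects $A,B$, the spans $A\xleftarrow{u}Y\xrightarrow{v}B$ give only a small number of different sets $\Eq(u,v)$. A category with finite limits is concretizable if and only if each object has a small set of regular subobjects.
\end{thm}

Concretizability is self-dual, since the contravariant power set functor is faithful. Tameness is self-dual by its definition.

\section{Tame categories}

In this section we compare tameness with concretizability and construct hulls.

\subsection{Tameness and concretizability}\label{ss:filtration}

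Let $\cA$ be tame. Call a set $S$ of objects \emph{closed} if any two factorizations of the same morphism through objects of $S$ are $S$-connected. Every small set $S_0$ lies in a small closed set. Indeed, let $S_{n+1}$ be the union of sets chosen as in Definition \ref{d:tame} for all pairs in $S_n$, and take $\bigcup_nS_n$.

We may therefore write $\cA$ as an increasing union of small full subcategories $\cA_\alpha$, $\alpha\in\Ord$, with closed sets of objects. Let $\rk X$ be the least $\alpha$ with $X\in\cA_\alpha$, and put $\mu_\alpha=2^{\aleph_0+|\Mor(\cA_\alpha)|}$.

Let $u,v$ have source $Y$ and targets in $\cA_\alpha$. An \emph{$\alpha$-chain} from $u$ to $v$ is a finite zigzag from $u$ to $v$ in the comma category $Y/\cA_\alpha$. Its \emph{shape} is the underlying zigzag in $\cA_\alpha$.

\begin{lem}\label{l:chain}
We have $gu=hv$ if and only if the shape of some $\alpha$-chain from $u$ to $v$ has a cocone in $\cA$ with first leg $g$ and last leg $h$. Consequently, for fixed targets in $\cA_\alpha$, there are at most $\mu_\alpha$ different sets $\Eq(u,v)$.
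\end{lem}

\begin{proof}
A chain together with such a cocone is a zigzag of factorizations from $(u,g)$ to $(v,h)$. So the first assertion restates that the set of objects of $\cA_\alpha$ is closed. It shows that $\Eq(u,v)$ is determined by the set of shapes of $\alpha$-chains from $u$ to $v$.
\end{proof}

\begin{prop}\label{p:tame}\leavevmode
\begin{enumerate}
\item Every tame category is concretizable.
\item Every concretizable category with pullbacks, or with pushouts, is tame.
\item If $\cC$ is concretizable and has finite limits, then $\Pro(\cC)$ and $\Pro(\cC)^{\Delta^1}$ are tame.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Combine Lemma \ref{l:chain} and Theorem \ref{t:Freyd}.

(2) By duality we may assume that there are pullbacks. Let $U$ be a faithful functor to $\Set$. To a cospan $A\to Z\leftarrow B$ assign the image of $U(A\times_ZB)$ in $UA\times UB$. If two cospans have the same image, then the pullback span of each commutes with the other cospan, so the two pullbacks are isomorphic. Hence there is a small set $S\ni A,B$ containing a copy of every such pullback. The two factorizations given by a commutative square are $S$-connected through the pullback.

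(3) A regular subobject of a pro-object $(X_i)$ is an intersection of equalizers of pairs of maps to objects of $\cC$. Each of these equalizers is the pullback of a regular subobject, in $\cC$, of some $X_i$. By Theorem \ref{t:Freyd} there is only a small set of such intersections, and so $\Pro(\cC)$ is concretizable. Its arrow category is then concretizable too, and (2) applies.
\end{proof}

\begin{example}
Consider the poset with elements $Y_\alpha,A,B,Z_\beta$ $(\alpha,\beta\in\Ord)$, generated by arrows $Y_\alpha\to A\to Z_\beta$ and $Y_\alpha\to B\to Z_\beta$. Like every poset, it is concretizable. If $S$ omits $Y_\alpha$ and $Z_\beta$, then the two displayed factorizations are not $S$-connected. So it is not tame.
\end{example}

\subsection{The hull of a morphism}

We keep the tame category $\cA$ and its filtration. Choose a well-ordering $\prec$ of $\Mor(\cA)$ such that $\rk t(u)<\rk t(v)$ implies $u\prec v$. For $f:Y\to X$, let $r(f)$ be the least morphism with source $Y$ such that $f=k\,r(f)$ for some $k$. Put
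$$\Rt(f)=\{r(gf)\mid g\text{ has source }X\}.$$
Since $r(gf)\preceq f$, all members of $\Rt(f)$ have targets in $\cA_{\rk X}$.

\begin{lem}\label{l:roots}
We have $|\Rt(f)|\leq\mu_{\rk X}$.
\end{lem}

\begin{proof}
Suppose that $v,v'\in\Rt(f)$ have the same target and that $\Eq(f,v)=\Eq(f,v')$. Write $v=r(gf)$ and $gf=hv$. Then $gf=hv'$, so $v\preceq v'$. By symmetry $v=v'$. Now apply Lemma \ref{l:chain}.
\end{proof}

For each morphism $u$ we make the following choices once and for all. Let $\alpha=\rk t(u)$. For every $v\in\Rt(u)$, and every shape of an $\alpha$-chain from $u$ to $v$, choose one such chain of that shape. Let $K(u)$ be the set of vertices of the chosen chains. These are morphisms with the same source as $u$.

\begin{define}
The \emph{hull} $H(f)$ of $f:Y\to X$ is the least set that contains $\Rt(f)$ and contains $K(u)$ whenever it contains $u$.
\end{define}

The members of $H(f)$ have source $Y$ and targets in $\cA_{\rk X}$. Lemma \ref{l:roots} gives $|H(f)|\leq\mu_{\rk X}$. Since $\Rt(gf)\subseteq\Rt(f)$, we also have $H(gf)\subseteq H(f)$.

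Let $P:\cA\to\Set$ be a functor. A family of elements $x_u\in P(t(u))$, $u\in H(f)$, is \emph{compatible} if $P(k)x_u=x_v$ whenever $ku=v$. For such a family define
$$\varepsilon_f(x)=P(k)x_{r(f)}\in P(X),\qquad\text{where }f=k\,r(f).$$

\begin{lem}\label{l:epsilon}
The element $\varepsilon_f(x)$ does not depend on $k$, and for every $g$ with source $X$,
$$P(g)\varepsilon_f(x)=\varepsilon_{gf}(x|_{H(gf)}).$$
The map $\varepsilon_{\id_X}$ is surjective.
\end{lem}

\begin{proof}
Put $u=r(f)$ and $v=r(gf)$, and let $f=ku$ and $gf=k'v$. Then $v=r(gku)\in\Rt(u)$ and $gku=k'v$. By Lemma \ref{l:chain}, the shape of one of the chosen chains from $u$ to $v$ has a cocone with first leg $gk$ and last leg $k'$. This chain lies in $H(f)$. Compatibility along it gives
$$P(gk)x_u=P(k')x_v.$$
For $g=\id$ this is the independence of $k$, and in general it is the stated formula. Finally, $z\in P(X)$ is the image under $\varepsilon_{\id_X}$ of the family $(P(u)z)_u$.
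\end{proof}

Let $f,f'$ have the same target $X$, but possibly different sources. They have the same \emph{type} if there is a $\prec$-preserving bijection $\theta:H(f)\to H(f')$ such that, for all $u,v\in H(f)$,
\begin{gather*}
t(\theta u)=t(u),\qquad K(\theta u)=\theta K(u),\\
\Eq(\theta u,\theta v)=\Eq(u,v),\qquad \Eq(f',\theta u)=\Eq(f,u).
\end{gather*}
Such a $\theta$ is unique, being an isomorphism of well-ordered sets. Let $\Tp(X)$ be the set of types $[f]$ of morphisms with target $X$.

\begin{lem}\label{l:types}
The set $\Tp(X)$ is small. If $\theta$ witnesses $[f]=[f']$, then its restriction to $H(gf)$ witnesses $[gf]=[gf']$. Thus $\Tp$ is a functor $\cA\to\Set$.
\end{lem}

\begin{proof}
The order type of $H(f)$ is less than $\mu_{\rk X}^+$. For each order type, the remaining data range over a small set, by Lemma \ref{l:chain}.

The morphism $r(gf)$ is the least $u\in H(f)$ such that $(g,h)\in\Eq(f,u)$ for some $h$. Hence $\theta r(gf)=r(gf')$ for all $g$. Therefore $\theta$ maps $\Rt(gf)$ onto $\Rt(gf')$. Since it respects $K$, it maps $H(gf)$ onto $H(gf')$. It remains to note that
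$$\Eq(gf,u)=\{(g',h)\mid(g'g,h)\in\Eq(f,u)\}.\qedhere$$
\end{proof}

\section{Functorial covers of small presheaves}

Throughout this section $\cB$ is approximately complete. A \emph{cover} of a functor $P:\cA\to\cP\cB$ is a natural transformation $F\to P$ such that each $F(X)$ is a small coproduct of representables and each $F(X)\to P(X)$ is pointwise surjective. Our aim is the following theorem.

\begin{thm}\label{t:cover}
If $\cA$ is tame, then every functor $\cA\to\cP\cB$ has a cover.
\end{thm}

We first prove a special case, to which hulls will reduce the general one.

\begin{lem}\label{l:special}
Let $\cH$ be a category in which every morphism is an epimorphism and every object is the source of only a small set of morphisms. Then every functor $Q:\cH\to\cP\cB$ has a cover.
\end{lem}

\begin{proof}
Write $\cH$ as a continuous increasing union of small full subcategories $\cH_\alpha$, with $\cH_0$ empty, such that every morphism with source in $\cH_\alpha$ has target in $\cH_\alpha$.

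A \emph{cosieve} on an object $h$ is a subfunctor $\sigma$ of $\cH(h,-)$. Given $F\to Q$, define a presheaf $\Lambda_\sigma F$ as follows. Its elements at $b\in\cB$ are the families $(x,(x_k)_{k\in\sigma})$ in which $x\in Q(h)(b)$, the element $x_k\in F(t(k))(b)$ lies over $Q(k)x$, and $F(k')x_k=x_{k'k}$. This presheaf is small by Theorem \ref{t:DL}.

We construct $F\to Q$ on $\cH_\alpha$ by recursion, with values small coproducts of representables, so that
\begin{equation}\label{e:inv}
F(h)\to\Lambda_\sigma F\text{ is surjective for all }h\in\cH_\alpha\text{ and all cosieves }\sigma\text{ on }h.
\end{equation}
The case $\sigma=\emptyset$ then says that $F$ is a cover. At limit ordinals we take unions.

Suppose that $F$ is defined on $\cH_\alpha$. Extend it to a functor $F^0$ on $\cH_{\alpha+1}$ by assigning the empty presheaf to the new objects. Call a cosieve on $h\in\cH_{\alpha+1}$ \emph{admissible} if it contains all morphisms from $h$ to objects of $\cH_\alpha$. Choose a small infinite regular cardinal $\kappa>|\Mor(\cH_{\alpha+1})|$. We define functors $F^\xi$ over $Q$, for $\xi\leq\kappa$, taking colimits at limit stages.

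Given $F^\xi$, choose a small generating set of elements of $\Lambda_\sigma F^\xi$ for every admissible $\sigma$. Write $\sigma\cdot y(b)$ for the functor $h'\mapsto\coprod_{\sigma(h')}y(b)$. A chosen element at $b$ amounts to a map $\sigma\cdot y(b)\to F^\xi$ together with a compatible map $\cH(h,-)\cdot y(b)\to Q$. Form $F^{\xi+1}$ by pushing out along the coproduct of all the corresponding inclusions
$$\sigma\cdot y(b)\longrightarrow\cH(h,-)\cdot y(b).$$
At each object this adds a small set of representable summands. At objects of $\cH_\alpha$ it adds none, by admissibility. Hence $F:=F^\kappa$ extends the given functor and has values of the required form.

Let $\sigma$ be admissible. By the choice of $\kappa$, every element of $\Lambda_\sigma F$ comes from some $\Lambda_\sigma F^\xi$ with $\xi<\kappa$. It therefore lifts to $F^{\xi+1}(h)$. This proves \eqref{e:inv} for admissible cosieves.

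Now let $\sigma$ be any cosieve on $h\in\cH_{\alpha+1}$, and let $(x,(x_k))$ be an element of $\Lambda_\sigma F$. By Zorn's lemma we may assume that it does not extend to a larger cosieve. It suffices to show that $\sigma$ is then admissible. Suppose that $k:h\to h'$ is not in $\sigma$, where $h'\in\cH_\alpha$. Apply \eqref{e:inv} to the cosieve $\{k'\mid k'k\in\sigma\}$ on $h'$. We obtain $z$ over $Q(k)x$ such that $F(k')z=x_{k'k}$ whenever $k'k\in\sigma$. Since $k$ is an epimorphism, the formula $x_{k'k}:=F(k')z$ is well defined for all $k'$. It extends the family to a larger cosieve, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cover}]
Define a category $\cH$ as follows. An object $h$ consists of a small ordinal $\delta$, objects $W_i\in\cA$ for $i<\delta$, and subsets $\Sigma_{ij}\subseteq\cA(W_i,W_j)$. A morphism $h\to h'$ is an increasing injection $\delta'\to\delta$ along which the data of $h$ restrict to those of $h'$. The morphisms with source $h$ correspond to the subsets of $\delta$, and they are all epimorphisms.

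Given $P:\cA\to\cP\cB$, let
$$Q(h)=\Big\{(x_i)\in\prod_{i<\delta}P(W_i)\ \Big|\ P(k)x_i=x_j\text{ for all }k\in\Sigma_{ij}\Big\}.$$
By Theorem \ref{t:DL} this defines a functor $Q:\cH\to\cP\cB$. It has a cover $F'\to Q$ by Lemma \ref{l:special}.

For $\tau=[f]\in\Tp(X)$, define $h_\tau\in\cH$ by enumerating $H(f)$ in increasing order and setting $W_u=t(u)$ and $\Sigma_{uv}=\{k\mid ku=v\}$. This object depends only on $\tau$. By Lemma \ref{l:types}, the inclusion $H(gf)\subseteq H(f)$ gives a morphism $h_\tau\to h_{g\tau}$ that depends only on $\tau$ and $g$. These morphisms respect identities and composition.

The map $\varepsilon_f:Q(h_\tau)\to P(X)$, defined pointwise in $\cB$, also depends only on $\tau$. Indeed, $\theta r(f)=r(f')$, and $f=k\,r(f)$ if and only if $f'=k\,r(f')$. By Lemma \ref{l:epsilon}, the composite
$$F(X):=\coprod_{\tau\in\Tp(X)}F'(h_\tau)\longrightarrow\coprod_{\tau\in\Tp(X)}Q(h_\tau)\xrightarrow{\ \varepsilon\ }P(X)$$
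is natural in $X$, and it is surjective already on the summand $\tau=[\id_X]$.
\end{proof}

A map between coproducts of representables consists of a map of index sets and a morphism of $\cB$ for each index of the source. So a cover has the form $F(X)=\coprod_{s\in S(X)}y(b_s)$, where $S:\cA\to\Set$ is a functor and each $f:X\to X'$ functorially induces morphisms $b_s\to b_{S(f)s}$.

\section{Constructing the factorizations}\label{s:positive}

This section proves that (1) implies (2) and (3) in Theorem \ref{t:main}. Throughout it, $\cA$ is tame and $\cC$ is approximately cocomplete with finite limits. Put $\cD=\cC^{op}$. Since $\cA^{op}$ is tame, we may pass to ind-objects of $\cD$ when convenient.

The category $\cD^{\Delta^1}$ is approximately complete as well. Indeed, let $(a_j\to b_j)$ be a small diagram, and consider a cone with vertex $a\to b$. The cone $(b\to b_j)$ factors through one of a small set of cones $(b'\to b_j)$. Then $a$ is the vertex of a cone over the diagram $(a_j\to b_j\leftarrow b')_j$. This cone in turn factors through one of a small set of cones, with vertex $a'$ say. The arrows $a'\to b'$ form the required small set.

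\subsection{Reedy type factorizations}

\begin{prop}\label{p:reindex}
Every functor $\cA\to\Pro(\cC)$ lifts, up to natural isomorphism, to $\Pre(\cC)$.
\end{prop}

\begin{proof}
We prove the dual statement for a functor $G:\cA\to\Ind(\cD)\subseteq\cP\cD$. By Theorem \ref{t:cover} there are covers $F_0\to G$ and $F_1\to F_0\times_GF_0$. Write $F_i(X)=\coprod_{s\in S_i(X)}y(d_s)$. Each $e\in S_1(X)$ has two endpoints $\partial_0e,\partial_1e\in S_0(X)$, with maps $d_e\to d_{\partial_je}$. The presheaf $G(X)$ is the coequalizer of $F_1(X)\rightrightarrows F_0(X)$. Since $\Ind(\cD)$ is full in $\cP\cD$, the object $G(X)$ is also the coequalizer of $\coprod_ed_e\rightrightarrows\coprod_sd_s$ formed in $\Ind(\cD)$.

Let $I(X)$ be the set of finitely supported functions $m:S_0(X)\sqcup S_1(X)\to\NN$ whose support is closed under $\partial_0$ and $\partial_1$. In the pointwise order it is a small cofinite directed poset. Define, in $\cD$,
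$$\widetilde G(X)_m=\operatorname{coeq}\Big(\coprod_{e\in S_1(X),\ m(e)>0}d_e\rightrightarrows\coprod_{s\in S_0(X),\ m(s)>0}d_s\Big).$$
The inclusion $\cD\to\Ind(\cD)$ preserves finite colimits, so this diagram has colimit $G(X)$.

A morphism $f:X\to X'$ induces $f_*:I(X)\to I(X')$ by summation over fibres. This map is monotone and preserves the sum of all values of $m$, so it is strictly increasing. The maps $F_0(f)$ and $F_1(f)$ induce maps $\widetilde G(X)_m\to\widetilde G(X')_{f_*m}$ that are natural in $m$. These data respect identities and composition, and they induce $G(f)$ on colimits.
\end{proof}

\begin{proof}[Proof of (1)$\Rightarrow$(2) in Theorem \ref{t:main}]
We recall the $\chi$-construction of \cite[Section 5]{BS}. For a natural transformation $X\to Y$ over a cofinite directed poset $I$, define $E_i$ recursively by applying the given functorial factorization to
$$X_i\longrightarrow B_i:=Y_i\times_{\lim_{j<i}Y_j}\lim_{j<i}E_j.$$
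Then $X\to E$ is a levelwise $N$-map and $E\to Y$ is a special $M$-map.

Consider a pre-morphism from $X\to Y$ to $X'\to Y'$, with index map $\alpha:I'\to I$. We define $\chi_i:E_{\alpha(i)}\to E'_i$ recursively. Since $j<i$ implies $\alpha(j)<\alpha(i)$, the maps $\chi_j$ for $j<i$ and the map $Y_{\alpha(i)}\to Y'_i$ induce $B_{\alpha(i)}\to B'_i$. Together with $X_{\alpha(i)}\to X'_i$ this gives a commutative square. Applying the functorial factorization to it yields $\chi_i$.

The map $\chi_i$ lies over $B_{\alpha(i)}\to B'_i$, so $\chi$ is natural. By induction on $i$, the maps between the objects $B_i$, and hence the maps $\chi_i$, respect identities and composition of pre-morphisms. We have obtained a section of
$$\Pre(\cC^{\Delta^2})\to\Pre(\cC^{\Delta^1}).$$

Now let $G:\cA\to\Pro(\cC)^{\Delta^1}$ be given. By Propositions \ref{p:known}(2) and \ref{p:reindex}, the latter applied to $\cC^{\Delta^1}$, it lifts up to isomorphism to $\Pre(\cC^{\Delta^1})$. Composing with the section gives a factorization of a functor isomorphic to $G$. Both $\Lw(N)$ and $\Sp(M)$ are invariant under isomorphism, so we can transport this factorization to $G$.
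\end{proof}

\begin{rem}\label{r:gap}
The proof in \cite{BS} relies on its Lemma 5.8, according to which $\chi$ descends from pre-morphisms to morphisms of pro-objects. That lemma is false.

Take $\cC=\Set$ with the factorization $X\to X\times Y\to Y$, and the constant tower on $\{0,1\}\to *$. Then $E_n$ is the set of binary sequences $(x_0,\dots,x_n)$, and the structure map $E_{n+1}\to E_n$ forgets $x_{n+1}$. The pre-morphism with $\alpha(n)=n+1$ and identity components represents the identity. But its map $\chi_n:E_{n+1}\to E_n$ forgets $x_0$, so it induces the shift on $\{0,1\}^{\NN}$. Proposition \ref{p:reindex} avoids the difficulty by choosing representatives that compose strictly.
\end{rem}

\subsection{Factorizations with a lifting property}

\begin{proof}[Proof of (1)$\Rightarrow$(3) in Theorem \ref{t:main}]
Let $\cE=\cD^{\Delta^1}$, and let $\cB\subseteq\cE$ be the full subcategory on the maps in $M^{op}$. Each $u\in\cE$ factors as $u=pl$ with $l\in M^{op}$ and $p\in N^{op}$. By the lifting property, every morphism to $u$ from an object of $\cB$ factors through $(\id,p):l\to u$.

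Hence every small presheaf $P$ on $\cE$ receives a map from a small coproduct $F=\coprod y(l_i)$, with $l_i\in\cB$, that is surjective at the objects of $\cB$. Applying this also to $F\times_PF$ shows that $P|_\cB$ is a coequalizer of small coproducts of representables, so it is small. Applying it to presheaves of cones shows that $\cB$ is approximately complete.

We now prove the dual of (3). Let $U_0\to V$ be a natural transformation of functors $\cA\to\Ind(\cD)$, and suppose that $U_n\to V$ has been constructed. For $X\in\cA$, consider the presheaf on $\cB$ of commutative squares from $l$ to $U_n(X)\to V(X)$. It is small, by Proposition \ref{p:known}(2) and the preceding paragraph.

Theorem \ref{t:cover} provides a small family of squares, functorial in $X$, from maps $l_s:a_s\to b_s$ in $M^{op}$ to $U_n(X)\to V(X)$, such that every square from a map in $M^{op}$ factors through a member of the family. As in \cite{Cho}, put
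$$U_{n+1}(X)=U_n(X)\sqcup_{\coprod_sa_s}\coprod_sb_s,\qquad U_\omega=\operatorname{colim}_nU_n,$$
with colimits formed in $\Ind(\cD)$. This gives natural transformations $U_0\to U_\omega\to V$.

The map $U_0(X)\to U_\omega(X)$ is a countable composite of pushouts of coproducts of maps in $M^{op}$. So it lies in the left class of the weak factorization system dual to that of Proposition \ref{p:known}(4). A square from $l\in M^{op}$ to $U_\omega(X)\to V(X)$ comes from some stage $n$, because the source of $l$ is in $\cD$. It then has a lift at stage $n+1$. So $U_\omega(X)\to V(X)$ lies in the right class.
\end{proof}

\section{Obstructions to functoriality}

We now prove the converse statements. In a category with finite coproducts, let $N_0$ be the class of retracts of coproduct inclusions, and let $M_0$ be the class of split epimorphisms. They form a functorial weak factorization system, with factorization $X\to X\sqcup Y\to Y$. By a \emph{colouring} we always mean a map to a small set.

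\subsection{A colouring lemma}

Let $\cC$ have finite limits and finite coproducts, let $T\in\cC$, and let $G:\cA\to\Pro(\cC)/T$ be a functor. Fix $A,B\in\cA$ such that $G(A)$ and $G(B)$ lie in $\cC$. A \emph{test} consists of a cospan $A\xrightarrow{a}Y\xleftarrow{b}B$, a split epimorphism $W\to T$ in $\cC$, and a map $q:G(Y)\to W$ over $T$.

\begin{lem}\label{l:colour}
Suppose that the maps $G(X)\to T$ factor, functorially in $X$, into maps in $\Lw(N_0)$ followed by maps in $R(\Sp(M_0))$. Then the tests have a colouring with the following property. For every colour and every span $A\xleftarrow{u}Z\xrightarrow{v}B$, there are an index $n$ and representatives $u_n,v_n$ of $G(u),G(v)$, defined on $G(Z)_n$, such that
$$qG(a)u_n=qG(b)v_n$$
for all tests of that colour with $au=bv$.
\end{lem}

\begin{proof}
Write the factorization as $G\xrightarrow{j}F\to T$.

We first show that $F(Z)$ is a retract of a pro-object $E$ whose projections $\pi_i:E\to E_i$ are split epimorphisms. Represent $F(Z)\to T$ by a natural transformation to the constant diagram $T$ over a cofinite directed poset. Factor it as $F(Z)\xrightarrow{\iota}E\to T$ by Proposition \ref{p:known}(3). The lifting property gives a retraction $\rho$ of $\iota$. Each map $E_k\to\lim_{l<k}E_l$, with the limit taken in $\cC/T$, is a split epimorphism. So the cone $(E_i\to E_l)_{l\leq i}$ extends, by well-founded recursion, to a cone over all of $E$. This is a section of $\pi_i$.

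For each test, the lifting property gives $\bar q:F(Y)\to W$ with $\bar qj_Y=q$. Choose projections $p_A:F(A)\to F(A)_s$ and $p_B:F(B)\to F(B)_{s'}$, and maps $a',b'$, such that
$$\bar qF(a)=a'p_A,\qquad \bar qF(b)=b'p_B.$$
Give the test the colour $(s,s')$.

Fix a colour and a span. Choose $i$ and maps $u',v'$ with $p_AF(u)\rho=u'\pi_i$ and $p_BF(v)\rho=v'\pi_i$. For every test of this colour with $au=bv$ we have $a'u'\pi_i=b'v'\pi_i$, and hence $a'u'=b'v'$.

Next, $u'\pi_i\iota j_Z=p_Aj_AG(u)$, and similarly for $v$. So we can represent $\pi_i\iota j_Z$, $G(u)$ and $G(v)$ by maps $w,u_n,v_n$ on a single $G(Z)_n$, in such a way that
$$u'w=p_Aj_Au_n,\qquad v'w=p_Bj_Bv_n.$$
These choices do not involve the individual test, and
$$qG(a)u_n=a'p_Aj_Au_n=a'u'w=b'v'w=b'p_Bj_Bv_n=qG(b)v_n.\qedhere$$
\end{proof}

The conclusion persists when $n$ is increased. We may therefore assume that $u_n$ and $v_n$ are induced by any prescribed representatives.

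\subsection{Tameness is necessary}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Each of (2) and (3) implies (4). Suppose that $\cA$ is not tame, as witnessed by $A,B$. We construct a counterexample to (4).

Write $\cA$ as an increasing union of small full subcategories $\cA_i$, $i\in\Ord$, with $A,B\in\cA_0$. Let $\rk X$ be the least $i$ with $X\in\cA_i$. Put $h^X=\cA(X,-)$. Let $h^X_i(Y)$ be the set of $\cA_i$-connected classes of diagrams $X\to W\to Y$ with $W\in\cA_i$. Composition gives a natural map $h_i^X\to h^X$, which is invertible if $i\geq\rk X$.

For a finite set $\sigma\subseteq\Ord$, put
$$(X,\sigma)_i=\begin{cases}h^X&\text{if }i\in\sigma,\\ h^X_i&\text{if }i\notin\sigma.\end{cases}$$
Let $\cB$ be the category whose objects are the pairs $(X,\sigma)$. A morphism $(X,\sigma)\to(X',\sigma')$ is a map $f:X\to X'$ together with natural transformations
$$\phi_i:(X',\sigma')_i\to(X,\sigma)_i\qquad(i\in\Ord)$$
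lying over $f^*:h^{X'}\to h^X$. For $i\geq\rk X$, the map $\phi_i$ is determined by $f$. For each other $i$ it ranges over a small set, because its source is a quotient of a small coproduct of representables. So $\cB$ has small hom-sets.

Let $\cC=\cP\big((\cP(\cB^{op}))^{op}\big)$. This category contains $\cB$ as a full subcategory, it is complete and cocomplete by Theorem \ref{t:DL}, and its coproduct inclusions are monomorphisms. Take $N_0$ as cofibrations, $M_0$ as fibrations and all maps as weak equivalences. Then $\cC$ is a proper model category with functorial factorizations.

For $\sigma\subseteq\sigma'$ there is a map $(X,\sigma')\to(X,\sigma)$ whose components are identities and composition maps. It is natural in $X$, and it is invertible if $\sigma'\setminus\sigma$ has no element below $\rk X$. Hence the pro-object
$$G(X)=\big((X,\sigma)\big)_{\sigma\subseteq\beta\text{ finite}}$$
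is independent of $\beta\geq\rk X$, up to canonical isomorphism. This defines a functor $G:\cA\to\Pro(\cC)$ with $G(A)=(A,\emptyset)$ and $G(B)=(B,\emptyset)$.

Suppose that the maps $G(X)\to1$ have a factorization as in (4), and apply Lemma \ref{l:colour} with $T=1$. Let $\alpha$ be a small uncountable cardinal exceeding the number of colours. There are two factorizations
$$Z\xrightarrow{u}A\xrightarrow{a}Y,\qquad Z\xrightarrow{v}B\xrightarrow{b}Y$$
of the same morphism that are not $\cA_\alpha$-connected. For $i<\alpha$, consider the test given by $a,b$ and
$$q_i:G(Y)\to(Y,\{i\})\to(Y,\{i\})\sqcup1.$$
Infinitely many of these tests have the same colour. So there is a finite $\sigma$ such that, for infinitely many $i<\alpha$, the composite
$$(Z,\sigma)\to(A,\emptyset)\cong(A,\{i\})\to(Y,\{i\})$$
equals the corresponding composite through $B$.

Choose such an $i$ outside $\sigma$. The $i$-th components of the two composites are maps $h^Y\to h^Z_i$. They send $\id_Y$ to the classes of $(u,a)$ and of $(v,b)$, respectively. Hence these two factorizations are $\cA_i$-connected, which is a contradiction.
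\end{proof}

\subsection{The whole pro-category}

In this subsection $\cC$ has finite limits and small colimits. The regular subobjects of an object $X$ form a lattice $\Reg(X)$. Meets are intersections, and $V\vee V'$ is the equalizer of the cokernel pair of $V\sqcup V'\to X$. If finite colimits are stable under pullback, then so are these joins, and $\Reg(X)$ is distributive.

\begin{lem}\label{l:stabilize}
Suppose that $(\Lw(N_0),R(\Sp(M_0)))$ is functorial. Then each $\Reg(X)$ has a colouring such that, for every monochromatic sequence $(V_n)$, both $V_0\wedge\dots\wedge V_n$ and $V_0\vee\dots\vee V_n$ are eventually constant.
\end{lem}

\begin{proof}
It suffices to find one colouring for meets and one for joins.

For meets, apply Lemma \ref{l:colour} to the identity functor of $\Pro(\cC)/X$, with $A=B=T=X$. Give $V$ the colour of the test formed by its cokernel pair $X\rightrightarrows X\sqcup_VX$ and $q=\id$. For a monochromatic sequence, let $Z$ be the tower $(V_0\wedge\dots\wedge V_n)_n$, and let $u=v$ be its map to $X$. The lemma gives one stage of $Z$ whose inclusion in $X$ equalizes the cokernel pairs of all the $V_m$. This stage is contained in every $V_m$, as required.

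For joins, put $X'=\coprod_{k\in\NN}X$. For $f\in\Reg(X)^\NN$, let $V_f\in\Reg(X')$ be the equalizer of
$$X'\rightrightarrows\coprod_k\big(X\sqcup_{f(k)}X\big).$$
Every summand on the right maps to every other, so the inclusions of these summands are split monomorphisms. Hence the pullback of $V_f$ to the $k$-th copy of $X$ is $f(k)$. The colouring for meets in $\Reg(X')$ therefore induces a colouring of $\Reg(X)^\NN$ in which the finite meets of every monochromatic sequence are eventually constant.

Now colour $V\in\Reg(X)$ by the set of all pairs $(c,k)$ for which some $f$ of colour $c$ satisfies
$$V\not\leq f(k),\qquad V\leq f(l)\quad\text{for all }l>k.$$
Suppose that the joins of a monochromatic sequence $(V_n)$ are not eventually constant. After passing to a subsequence, we have $V_{k+1}\not\leq f(k):=V_0\vee\dots\vee V_k$ for all $k$. Let $c$ be the colour of $f$. Then $(c,k)$ belongs to the colour of $V_{k+1}$, and so to that of $V_0$.

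Thus there are $f_0,f_1,\dots$ of colour $c$ with $V_0\not\leq f_k(k)$ and $V_0\leq f_k(l)$ for $l>k$. Evaluating at $k+1$ shows that $f_0\wedge\dots\wedge f_k\not\leq f_{k+1}$ for every $k$. This contradicts the choice of the colouring of $\Reg(X)^\NN$.
\end{proof}

\begin{lem}\label{l:distributive}
Every infinite subset of a distributive lattice contains a sequence whose finite joins strictly increase or whose finite meets strictly decrease.
\end{lem}

\begin{proof}
By the Birkhoff--Stone representation theorem, we may assume that the lattice is a lattice of sets. Let $S_0$ be the given subset. Given an infinite $S_n$, choose a point $x_n$ that lies in some but not all of its members. This divides $S_n$ into two nonempty parts. Let $S_{n+1}$ be an infinite part, and choose $V_n$ in the other.

By Ramsey's theorem we may pass to a subsequence in which the truth of $x_n\in V_m$ depends only on whether $m<n$, $m=n$ or $m>n$. The last two cases have opposite answers. Taking complements interchanges joins and meets, so we may assume that $x_n\in V_n$ and $x_n\notin V_m$ for $m>n$. If $x_n\notin V_m$ for $m<n$, the joins strictly increase. Otherwise $x_n$ lies in $V_0\cap\dots\cap V_n$ but not in $V_{n+1}$, and the meets strictly decrease.
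\end{proof}

\begin{proof}[Proof of Theorem \ref{t:concrete}]
Assume (a). Then $\Pro(\cC)$ and its arrow category are tame by Proposition \ref{p:tame}. Applying Proposition \ref{p:reindex} and Theorem \ref{t:main} to identity functors gives (b), (c) and (d). For this part, approximate cocompleteness is enough.

Assume (c) or (d), and suppose that the lattices $\Reg(X)$ are distributive. By Lemmas \ref{l:stabilize} and \ref{l:distributive}, each $\Reg(X)$ is a union of a small number of finite sets. So (a) holds by Theorem \ref{t:Freyd}.

Finally, assume (b). The section assigns to each pro-object $Y$ a small index set $I(Y)$ and projections $p_s:Y\to Y_s$, $s\in I(Y)$, exhibiting $Y$ as a cofiltered limit of objects of $\cC$. To $f:Y\to Y'$ it functorially assigns $f^*:I(Y')\to I(Y)$, and $p_sf$ factors through $p_{f^*s}$.

Let $q:X\to Q$ be a regular epimorphism in $\cC$. Choose $s\in I(Q)$ such that $\id_Q$ factors through $p_s$, and put $s'=q^*s$. Then $q$ factors through $p_{s'}$.

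Let $Z$ be the tower of the fibre powers $Z_m=X\times_Q\dots\times_QX$, with coordinates numbered $0,\dots,m$, and let $u_n:Z\to X$ be the coordinate maps. The maps $qu_n$ coincide, so the indices $u_n^*s'$ coincide. Hence all the maps $p_{s'}u_n$ factor through a single $Z_m$. Consider the two maps $X\times_QX\to Z$ that send $(x,x')$ to the constant sequence $x$, and to the same sequence with $x'$ in position $m+1$. They induce the same map to $Z_m$. So $p_{s'}$ coequalizes the kernel pair of $q$.

Thus $q$ and $p_{s'}$ have the same kernel pair, and the quotient $q$ is determined by $s'\in I(X)$. Every object therefore has a small set of regular quotients. The dual of Theorem \ref{t:Freyd} gives (a).
\end{proof}

\begin{example}\label{x:ord}
Let $\cC$ consist of the inverse systems of small sets $(X_\alpha)_{\alpha\in\Ord\cup\{\infty\}}$ such that $X_\infty\to X_\alpha$ is bijective for all sufficiently large $\alpha\in\Ord$. Its hom-sets are small, and its small limits and colimits are computed pointwise. The terminal object has a regular subobject for every small initial segment of $\Ord$. So $\cC$ is not concretizable. By Lemmas \ref{l:stabilize} and \ref{l:distributive}, the implication \eqref{e:BS} fails for $(N_0,M_0)$, even if $\Sp(M_0)$ is replaced by its closure under retracts.
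\end{example}

\subsection{The remaining hypotheses}\label{ss:examples}

In both examples we describe $\cD=\cC^{op}$ and work in $\Ind(\cD)$. In both, $\cC$ is concretizable with finite limits, so the parameter category $\Pro(\cC)^{\Delta^1}$ is tame.

\begin{example}
\emph{Approximate cocompleteness cannot be omitted from (2) or (3).} Let $\cB$ have as objects the small ordinals and, disjointly, the nonempty finite sets. Its morphisms are one arrow $\alpha\to\beta$ for $\alpha\leq\beta$, one arrow from each ordinal to each of the finite sets, and the functions between the finite sets. Then $\cB$ has finite colimits. For a diagram of ordinals take the supremum. For any other diagram take the colimit of sets, treating the ordinals as empty.

Let $\cD$ be the free completion of $\cB$ under finite coproducts. It has finite colimits, computed in $\cB$ over each element of the colimit of the index sets. It is concretizable: send a finite family to the disjoint union of its index set and its finite sets.

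Suppose that the weak factorization system induced on $\Ind(\cD)$ by $(N_0,M_0)$ in $\cD$ is functorial, and consider the factorizations $\emptyset\to F(X)\to X$. Every map to $X$ from an object of $\cD$ lifts to $F(X)$. The map $\coprod_iF(X)_i\to F(X)$ has the right lifting property against $N_0$, so it splits. For $b\in\cB$, the functor $\Hom(b,-)$ preserves coproducts in $\Ind(\cD)$, and idempotents split in $\cB$. Hence $F(X)$ is a small coproduct of objects of $\cB$.

Let $X$ be the ind-object formed by the nonempty finite subsets of $\mathbb Z$, regarded as objects of $\cB$. Translation by $1$ is an automorphism of $X$ that fixes the unique map $\alpha\to X$. So a composite $\alpha\to F(\alpha)\to F(X)$ lands in a summand $b$ preserved by translation, and $b\to X$ is equivariant. As $\mathbb Z$ has no nonempty finite invariant subset, $b$ is an ordinal, and $b\geq\alpha$. This holds for every $\alpha\in\Ord$, although $F(X)$ has only a small set of summands, which is a contradiction.
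\end{example}

\begin{example}
\emph{The assumption $\Mor(\cC)=M\circ N$ alone is not enough.} Let $\cD$ be the complete and cocomplete category of graphs, that is, of sets with a binary relation. Let $K_\lambda$ be the complete loopless graph on $\lambda$ vertices. Let $M^{op}$ consist of the inclusions $X\to X\sqcup K$ with $K$ loopless. Let $N^{op}$ consist of the maps $X\to Y$ such that, if $Y$ has a loop, there is a map $K_{|Y|}\to X$. Every map $X\to Y$ factors as required: through $X\sqcup K_{|Y|}$ if $Y$ has a loop, and through $X$ otherwise.

Suppose that there are functorial factorizations $\emptyset\to F(Y)\to Y$ in $\Ind(\cD)$, with the first map dual to one in $R(\Sp(M))$ and the second dual to one in $\Lw(N)$. Let $Y\in\cD$ have a loop. It is a retract of some stage of any ind-object isomorphic to it, so $K_{|Y|}$ maps to $F(Y)$. By functoriality $K_{|Y|}$ maps to $F(1)$, and thus every $K_\lambda$ maps to $F(1)$. But $F(1)$ is a retract of an ind-object whose stages are disjoint unions of loopless graphs. A map from $K_\lambda$ to a loopless graph is injective, so this is impossible for large $\lambda$.
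\end{example}

\begin{thebibliography}{99}

\bibitem{SGA} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Expos\'e I, Lecture Notes in Math. 269, Springer, 1972.

\bibitem{AM} M. Artin and B. Mazur, \emph{Etale Homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem{BS} I. Barnea and T. M. Schlank, \emph{Functorial factorizations in pro categories}, arXiv:1305.4607 (2013).

\bibitem{BS2} I. Barnea and T. M. Schlank, \emph{A new model for pro-categories}, J. Pure Appl. Algebra 219 (2015), 1175--1210.

\bibitem{Cho} B. Chorny, \emph{A generalization of Quillen's small object argument}, J. Pure Appl. Algebra 204 (2006), 568--583.

\bibitem{DL} B. J. Day and S. Lack, \emph{Limits of small functors}, J. Pure Appl. Algebra 210 (2007), 651--663.

\bibitem{EH} D. A. Edwards and H. M. Hastings, \emph{\v Cech and Steenrod Homotopy Theories with Applications to Geometric Topology}, Lecture Notes in Math. 542, Springer, 1976.

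\bibitem{Fre} P. J. Freyd, \emph{Concreteness}, J. Pure Appl. Algebra 3 (1973), 171--191.

\bibitem{Isa} D. C. Isaksen, \emph{Strict model structures for pro-categories}, in: Categorical Decomposition Techniques in Algebraic Topology, Progr. Math. 215, Birkh\"auser, 2004, 179--198.

\bibitem{Isb} J. R. Isbell, \emph{Two set-theoretical theorems in categories}, Fund. Math. 53 (1963), 43--49.

\bibitem{Mey} C. V. Meyer, \emph{Approximation filtrante de diagrammes finis par Pro-C}, Ann. Sci. Math. Qu\'ebec 4 (1980), 35--57.

\end{thebibliography}

\end{document}
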